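\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\title{Lefschetz defect in higher codimension for Fano manifolds without small contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Casagrande, the curves on a prime divisor of a Fano manifold $X$ span a subspace of codimension at most 8 in $N_{1}(X)$.
For Fano manifolds without small contractions, we prove such a bound for subvarieties of every codimension $k$, with a constant depending on $k$ and not on $\dim X$.
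For $k=2$ the optimal constant is 16, and it is reached exactly when $X$ has two del Pezzo surfaces of degree 1 as direct factors.
Both results come from a structure theorem which produces a contraction of $X$ with general fiber of dimension at most $2k$.
\end{abstract}

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$. For a closed subset $Z\subset X$, let $N(Z)\subset N_{1}(X)$ be the subspace spanned by the classes of the curves in $Z$. We call
$$
\delta(Z):=\rho(X)-\dim N(Z)
$$
the \emph{defect} of $Z$. Clearly $\rho(X)\leq \rho(Z)+\delta(Z)$.

If $n\geq 4$ and $X$ is the blow-up of a manifold at a point or along a smooth curve, then $\rho(X)$ is at most 3 or 5 respectively, however large $n$ is (\cite{BCW}, \cite{C1}). Tsukioka \cite{T2} found all the blow-ups along curves with $\rho(X)=5$. These bounds, like the one in \cite{T1}, rest on the presence of a divisor $D$ with $N(D)$ of small dimension. The general principle behind them is due to Casagrande \cite{C2}: every prime divisor $D$ of a Fano manifold satisfies $\delta(D)\leq 8$.

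It is natural to ask whether the defect of an arbitrary subvariety is bounded in terms of its codimension alone. We prove that this is so when $X$ is \emph{without small contractions}, meaning that each elementary contraction of $X$ is divisorial or of fiber type. Let $r(m)$ be the largest Picard number of a Fano manifold of dimension at most $m$, which is finite by \cite{KMM}, and put
$$
c(k):=r(2k)+\frac{k(k+3)}{2}.
$$

\begin{theo}\label{main}
Let $X$ be a Fano manifold of any dimension, without small contractions. Then every subvariety $Z\subset X$ of codimension $k$ satisfies $\delta(Z)\leq c(k)$.
\end{theo}

In codimension 2 we obtain the optimal constant and classify the extreme case.

\begin{theo}\label{two}
Let $X$ be a Fano manifold without small contractions. Then every subvariety $Z\subset X$ of codimension 2 satisfies $\delta(Z)\leq 16$. Equality holds for some $Z$ if and only if
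$$
X\simeq S_{1}\times S_{2}\times X_{0},
$$
where $S_{1},S_{2}$ are del Pezzo surfaces of degree 1 and $X_{0}$ is a Fano manifold or a point.
\end{theo}

\noindent{\it Remark.} Subvarieties are closed and irreducible, and may be singular. No condition is imposed on the fibers or the targets of the divisorial contractions of $X$.

\

A surface or a threefold dominated by a morphism from a Fano manifold has Picard number at most 9 or 10 respectively (\cite{C2} Corollaries 1.5 and 1.6). Under our hypothesis, this extends to targets of every dimension.

\begin{cor}\label{cor}
Let $X$ be an $n$-dimensional Fano manifold without small contractions.
\begin{enumerate}
\item If an elementary contraction of $X$ has a fiber of dimension $n-k$, then $\rho(X)\leq c(k)+1$.
\item If $f:X\to Y$ is a surjective morphism to a normal projective variety of dimension $m\geq 1$, then $\rho(Y)\leq c(m-1)+1$. For $m=4$ we have the sharp bound $\rho(Y)\leq 18$.
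\end{enumerate}
\end{cor}

We deduce these statements from the structure theorem below. It says that a large defect either occurs already in smaller codimension, or is accounted for by the fibers of a fibration of small relative dimension. We write $\spn{\ }$ for the linear span.

\begin{theo}\label{structure}
Let $X$ be a Fano manifold without small contractions, and $Z\subset X$ a subvariety of codimension $k\geq 1$. Then at least one of the following holds:
\begin{enumerate}
\item there is a subvariety $Z'\subset X$ with $\dim Z'>\dim Z$ and $\delta(Z')\geq \delta(Z)-k-1$;
\item there are a contraction $g:X\to Y$ and divisorial extremal rays $R_{1},\dots,R_{t}$ contracted by $g$, with $0\leq t\leq k$, such that a very general fiber $F$ of $g$ satisfies $\dim F\leq k+t$ and
$$
N_{1}(X)=N(Z)+N(F)+\spn{R_{1},\dots,R_{t}}.
$$
\end{enumerate}
\end{theo}

\noindent{\it Remark.} In (2) the fiber $F$ may be a point or $X$ itself. For $k=1$ and $\delta(Z)\geq 3$, the theorem gives a fibration in del Pezzo surfaces, as found in \cite{C2} for all Fano manifolds. We have not been able to remove the hypothesis on small contractions for $k\geq 2$. Nor do we prove the expected inequality $r(m)\leq 9m/2$ (see \cite{C3}), which would make $c(k)$ quadratic in $k$.

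\

The same hypothesis appears in Nikulin's work on terminal Fano threefolds \cite{N}, and it is the main case treated in Casagrande's paper on fourfolds \cite{C4}. Like them, we study the signs of the exceptional divisors on the other extremal rays. In place of the Mori program of \cite{C2}, we cut $Z$ by as many suitably chosen exceptional divisors as possible, and then obtain $g$ from a vertex of a polyhedron of divisor classes.

\section{Preliminaries}

From now on, $X$ is a Fano manifold of dimension $n$ without small contractions. The cone $\NE(X)$ is rational polyhedral and nef divisors are semiample. By a \emph{ray} we mean an extremal ray $R$ of $\NE(X)$. We write $\varphi_{R}$ for its contraction and $E_{R}$ for the union of the curves with class in $R$. Thus either $E_{R}=X$, or $R$ is divisorial and $E_{R}$ is a prime divisor, which we call \emph{exceptional}. Put
$$
d_{R}:=\dim E_{R}-\dim \varphi_{R}(E_{R})\geq 1.
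$$
We use the following standard facts, in which $D$ is a prime divisor.
\begin{itemize}
\item[(F1)] If $D\cdot R<0$, then $D=E_{R}$.
\item[(F2)] If $D\cdot R\leq 0$, then $D$ contains every fiber of $\varphi_{R}$ that it meets.
\item[(F3)] The kernel of $\varphi_{R*}$ is $\spn{R}$. Hence, if $U,U'$ are closed subsets with $\varphi_{R}(U')\subset\varphi_{R}(U)$, then $N(U')\subset N(U)+\spn{R}$.
\item[(F4)] If $d_{R}=1$, a general fiber $C_{R}$ of $E_{R}\to\varphi_{R}(E_{R})$ is a smooth rational curve. If moreover $R$ is divisorial, then $E_{R}\cdot C_{R}=-1$ (see \cite{A}, or cut the target by $n-2$ general hyperplanes).
\end{itemize}

The first lemma is a familiar construction (compare \cite{W} and \cite{BCDD}).

\begin{lem}\label{sweep}
Let $R$ be a ray and $U\subset E_{R}$ a subvariety with $R\not\subset N(U)$. Then there is a subvariety $U^{R}$ such that $U\subset U^{R}\subset E_{R}$ and
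$$
\varphi_{R}(U^{R})=\varphi_{R}(U),\quad \dim U^{R}\geq \dim U+d_{R},\quad N(U^{R})=N(U)+\spn{R}.
$$
\end{lem}
\begin{proof}
The morphism $\varphi_{R}$ is finite on $U$. Put $P:=\varphi_{R}^{-1}(\varphi_{R}(U))$. A general point $x\in U$ lies only on those irreducible components of $P$ which contain $U$. One of them contains a component of the fiber of $\varphi_{R}$ through $x$, and such a component has dimension at least $d_{R}$. Let $U^{R}$ be a component of $P$ which occurs in this way for a dense set of points $x$. It maps onto $\varphi_{R}(U)$ with fibers of dimension at least $d_{R}$. The last equality follows from (F3).
\end{proof}

The next lemma is our way of increasing the dimension of a subvariety while adding few curve classes. A related argument for fourfolds is in \cite{C4} Lemma 2.4.

\begin{lem}\label{pair}
Let $U\subset X$ be a subvariety and $R,R'$ divisorial rays such that
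$$
U\cap E_{R}\neq\varnothing,\quad E_{R'}\cdot R>0,\quad R\not\subset N(U),\quad R'\not\subset N(U)+\spn{R}.
$$
Then at least one of the following holds:
\begin{itemize}
\item[(a)] there is a subvariety $U'$ with $\dim U'>\dim U$ and $N(U')\subset N(U)+\spn{R,R'}$;
\item[(b)] $d_{R}=d_{R'}=1$ and $E_{R}\cdot R'>0$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that (a) fails, and put $u:=\dim U$. Let $U_{0}$ be a component of $U\cap E_{R}$ and $U_{1}:=U_{0}^{R}$. We have $\dim U_{0}\geq u-1$ and $\dim U_{1}\leq u$. Hence $d_{R}=1$, $\dim U_{1}=u$, and $B:=\varphi_{R}(U_{0})$ has dimension $u-1$.

Each fiber of $U_{1}\to B$ contains a curve with class in $R$, so it meets $E_{R'}$. Therefore some component $\Sigma$ of $U_{1}\cap E_{R'}$ maps onto $B$. Since $N(\Sigma)\subset N(U)+\spn{R}$, we can form $U_{2}:=\Sigma^{R'}$. It satisfies
$$
\dim U_{2}\geq u-1+d_{R'},\qquad N(U_{2})\subset N(U)+\spn{R,R'},
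$$
which forces $d_{R'}=1$.

Assume that $E_{R}\cdot R'\leq 0$. As $\Sigma\subset E_{R}$, we get $U_{2}\subset E_{R}$ from (F2). The subvariety $\varphi_{R}(U_{2})$ contains $B$. It is different from $B$, since otherwise (F3) would give $R'\subset N(U_{2})\subset N(U_{0})+\spn{R}$. Thus $\dim\varphi_{R}(U_{2})\geq u$. All fibers of $\varphi_{R}$ over $\varphi_{R}(U_{2})$ have positive dimension, so $\varphi_{R}^{-1}(\varphi_{R}(U_{2}))$ has a component $U'$ of dimension at least $u+1$. By (F3), $U'$ satisfies (a), a contradiction.
\end{proof}

Now let $H$ be a nef $\Q$-divisor and $g:X\to Y$ the associated contraction. A \emph{ray of $g$} is a ray $R$ with $H\cdot R=0$. A prime divisor is \emph{vertical} if it does not dominate $Y$. A ray $R$ of $g$ is \emph{horizontal} if $g(E_{R})=Y$, and \emph{vertical} otherwise; vertical rays are divisorial.

Let $F$ be a very general fiber of $g$. It is a Fano manifold or a point. Since $\operatorname{Pic}(X)$ is countable, we may assume that cohomology and base change holds at $F$ for all line bundles on $X$. We may also assume that each component of the base locus of each complete linear system on $X$ either misses $F$, or dominates $Y$ and meets $F$ in a reduced scheme of the expected dimension.

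\begin{lem}\label{fiber}
With this notation, let $M$ be a divisor on $X$.
\begin{itemize}
\item[(a)] Vertical divisors are trivial on $N(F)$. Every horizontal ray contains the class of a curve in $F$.
\item[(b)] If $M$ is trivial on $N(F)$, then $|M+mH|\neq\varnothing$ for some $m$.
\item[(c)] If the base locus of the complete linear system of $M|_{F}$ is a prime divisor $\Delta\subset F$, then $\Delta=E|_{F}$ for a prime divisor $E\subset X$.
\item[(d)] Let $R,R'$ be divisorial rays of $g$ with $d_{R}=d_{R'}=1$, $E_{R}\cdot R'>0$ and $E_{R'}\cdot R>0$. Then the class of $C_{R}+C_{R'}$ lies in $N(F)$.
\end{itemize}
\end{lem}
\begin{proof}
A vertical divisor misses a general fiber, so its restriction to $F$ is numerically trivial. If $R$ is horizontal, then $E_{R}$ meets $F$, and $F$ is a union of fibers of $\varphi_{R}$. This gives (a).

For $m$ large and divisible, $g_{*}\OO_{X}(M+mH)$ is globally generated, so the restriction
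$$
H^{0}(X,M+mH)\to H^{0}(F,M|_{F})
$$
is surjective. A numerically trivial line bundle on $F$ is trivial, whence (b). For (c), take a component $E$ of the base locus of $|M+mH|$ containing $\Delta$.

For (d), put $\xi:=C_{R}+C_{R'}$. By (F1) and (F4), every prime divisor is nonnegative on $\xi$ (compare \cite{C4} Lemma 2.5). Also $H\cdot\xi=0$. If $M$ is trivial on $N(F)$, then (b) applied to $M$ and $-M$ gives $M\cdot \xi=0$. Since $N(F)$ is a rational subspace, it contains the class of $\xi$.
\end{proof}

The following lemma selects the contraction in Theorem \ref{structure}.

\begin{lem}\label{vertex}
Let $T\subset X$ be a subvariety and $H_{0}$ a nef $\Q$-divisor. Let $\Gamma\subset N^{1}(X)$ be the convex cone generated by the exceptional divisors disjoint from $T$. Then there is a nef $\Q$-divisor $H$ which agrees with $H_{0}$ on $N(T)$ and has the following property:
\begin{itemize}
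\item[$(*)$] if $M\in N(T)^{\perp}$, and if there are $G_{+},G_{-}\in\Gamma$ such that $M-G_{+}$ and $-M-G_{-}$ are nonnegative on every ray $R$ with $H\cdot R=0$, then $M=0$.
\end{itemize}
\end{lem}
\begin{proof}
Consider the rational polyhedron
$$
P:=\bigl(\Nef(X)+\Gamma\bigr)\cap\bigl(H_{0}+N(T)^{\perp}\bigr).
$$
It contains $H_{0}$. It lies in the pseudoeffective cone, so it contains no line. Hence it has a vertex $H$, which is rational. Write $H=L+G$ with $L$ nef and $G\in\Gamma$. Since $\Gamma\subset N(T)^{\perp}$, both $L$ and $L+2G$ belong to $P$. Their midpoint is the vertex $H$, so $G=0$ and $H$ is nef.

Let $M,G_{+},G_{-}$ be as in $(*)$. There are only finitely many rays, so the two classes $H+\varepsilon(\pm M-G_{\pm})$ are nef for small $\varepsilon>0$. Then $H\pm\varepsilon M\in P$, and therefore $M=0$.
\end{proof}

We end the section with two theorems of Casagrande. They are needed only for Theorem \ref{two} and for the bound 18 in Corollary \ref{cor}, and they hold without any assumption on small contractions.

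\begin{theo}[\cite{C2} Theorems 1.1 and 3.3]\label{cas1}
Let $D$ be a prime divisor on a Fano manifold $V$. Then $\delta(D)\leq 8$. If $\delta(D)\geq 4$, then $V\simeq S\times V'$, where $S$ is a del Pezzo surface with $\rho(S)\geq\delta(D)+1$.
\end{theo}

\begin{theo}[\cite{C4} Theorem 1.1]\label{cas2}
A smooth Fano fourfold with Picard number greater than 12 is a product of two del Pezzo surfaces.
\end{theo}

\section{Proof of Theorem \ref{structure}}\label{proof}

Let $t\geq 0$, let $R_{1},\dots,R_{t}$ be divisorial rays, put $E_{i}:=E_{R_{i}}$, and let $W$ be a nonempty subvariety. We say that $(R_{1},\dots,R_{t};W)$ is \emph{admissible} if:
\begin{itemize}
\item $R_{1},\dots,R_{t}$ are linearly independent modulo $N(Z)$;
\item $E_{j}\cdot R_{i}\leq 0$ whenever $i<j$;
\item $W\subset Z\cap E_{1}\cap\dots\cap E_{t}$ and $\dim W\geq\dim Z-t$;
\item some nef $\Q$-divisor $H_{0}$ is trivial on $R_{1},\dots,R_{t}$ and positive on every curve in $W$.
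\end{itemize}
For instance, $t=0$ and $W=Z$ is admissible. The theorem follows from two assertions:
\begin{itemize}
\item[(A)] Admissible sequences have $t\leq k$. One with $t$ maximal yields a contraction $g$, which contracts $R_{1},\dots,R_{t}$ and whose general fiber has dimension at most $k+t$.
\item[(B)] If case (1) of Theorem \ref{structure} does not occur, then this contraction satisfies the equality in case (2).
\end{itemize}

\subsection{Proof of (A)}

Fix an admissible sequence and put $A:=\spn{R_{1},\dots,R_{t}}$. For a subvariety $U\subset W$, define
$$
U_{0}:=U,\qquad U_{i}:=U_{i-1}^{R_{i}}\quad (1\leq i\leq t).
$$
Lemma \ref{sweep} applies at each step. Indeed, by induction and (F2), $U_{i-1}$ lies in $E_{j}$ for all $j\geq i$, and $N(U_{i-1})=N(U)+\spn{R_{1},\dots,R_{i-1}}$ does not contain $R_{i}$. We obtain
\begin{equation}\label{tower}
U\subset U_{t},\qquad \dim U_{t}\geq \dim U+t,\qquad N(U_{t})=N(U)+A.
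\end{equation}

First let $U$ be a point. Then $N(U_{t})\cap N(Z)=0$, so $U_{t}\cap Z$ is finite and nonempty. As $X$ is smooth, this gives $t\leq\dim U_{t}\leq k$.

From now on, we fix an admissible sequence with $t$ maximal. Take $U=W$ and put $T:=U_{t}$. Then
\begin{equation}\label{T}
W\subset T,\qquad \dim T\geq \dim Z,\qquad N(T)=N(W)+A\subset N(Z)+A.
\end{equation}
Apply Lemma \ref{vertex} to $T$ and $H_{0}$. Let $H$ be the resulting divisor, $g:X\to Y$ its contraction, and $F$ a very general fiber. Since $H$ agrees with $H_{0}$ on $N(T)$, the morphism $g$ contracts $R_{1},\dots,R_{t}$ and is finite on $W$. Hence
\begin{equation}\label{dimF}
\dim F=n-\dim Y\leq n-\dim W\leq k+t,
\end{equation}
which proves (A). The maximality of $t$ has the following consequence.

\begin{claim}\label{max}
Let $R$ be a divisorial ray of $g$ such that $E_{R}\cap T\neq\varnothing$ and $E_{R}\cdot R_{i}\leq 0$ for all $i$. Then $R\subset N(Z)+A$.
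\end{claim}
\begin{proof}
Consider the chain $W=U_{0}\subset\dots\subset U_{t}=T$. If $E_{R}$ meets $U_{i}$, then it meets $U_{i-1}$ by (F2), because these two subvarieties have the same image under $\varphi_{R_{i}}$. So $E_{R}$ meets $W$. Let $W'$ be a component of $W\cap E_{R}$. If $R\not\subset N(Z)+A$, then $(R_{1},\dots,R_{t},R;W')$ is admissible, with $H$ as its nef divisor. This contradicts the choice of $t$.
\end{proof}

\subsection{Proof of (B)}

Our assumption is that every subvariety $Z'\subset X$ satisfies
\begin{equation}\label{stuck}
\dim Z'>\dim Z\quad\Longrightarrow\quad \dim N(Z')>\dim N(Z)+k+1.
\end{equation}
Call a ray $R$ of $g$ \emph{adjacent} if it is vertical and $E_{R}\cap T\neq\varnothing$.

\begin{claim}\label{adjacent}
An adjacent ray is contained in $N(Z)+A$ or in $N(F)+A$.
\end{claim}
\begin{proof}
Let $R$ be adjacent, with $R\not\subset N(Z)+A$. By Claim \ref{max}, we have $E_{R}\cdot R_{i}>0$ for some $i$. Since $Z$ meets $E_{i}$, Lemma \ref{pair} applies to the subvariety $Z$ and the pair of rays $(R_{i},R)$. Its case (a) is excluded by (\ref{stuck}), as $2\leq k+1$. So case (b) holds, and Lemma \ref{fiber}(d) shows that the class of $C_{R}+C_{R_{i}}$ is in $N(F)$.
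\end{proof}

Let $\Lambda\subset N_{1}(X)$ be the subspace spanned by $N(T)$, $N(F)$ and all the adjacent rays. By (\ref{T}) and Claim \ref{adjacent},
$$
\Lambda\subset N(Z)+N(F)+A.
$$
It remains to show that $\Lambda=N_{1}(X)$. Call an exceptional divisor \emph{remote} if it is disjoint from $T$ and trivial on $\Lambda$.

\begin{claim}\label{remote}
If $R'$ is a ray of $g$, then $R'\subset\Lambda$ or $E_{R'}$ is a remote divisor.
\end{claim}
\begin{proof}
Horizontal rays and adjacent rays lie in $\Lambda$. So we may assume that $R'$ is vertical and $E_{R'}\cap T=\varnothing$. Then $E_{R'}$ is trivial on $N(T)+N(F)$.

Suppose that $E_{R'}$ is not remote. Then $E_{R'}\cdot R\neq 0$ for some adjacent ray $R$. As $E_{R}$ meets $T$, it differs from $E_{R'}$, so $E_{R'}\cdot R>0$ by (F1). Moreover $R\not\subset N(T)+N(F)$. Since $A\subset N(T)$, Claim \ref{adjacent} gives $R\subset N(Z)+A$.

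If $R'\subset N(T)+\spn{R}$, we are done. Otherwise Lemma \ref{pair} applies to $T$ and $(R,R')$. In its case (a) we would get a subvariety $U'$ with $\dim U'>\dim T\geq\dim Z$ and
$$
N(U')\subset N(T)+\spn{R,R'}\subset N(Z)+A+\spn{R'}.
$$
This contradicts (\ref{stuck}), because $\dim A=t\leq k$. Hence case (b) holds, and Lemma \ref{fiber}(d) gives $R'\subset N(F)+\spn{R}\subset\Lambda$.
\end{proof}

\begin{claim}
We have $\Lambda=N_{1}(X)$.
\end{claim}
\begin{proof}
The subspace $\Lambda$ is rational, so it suffices to prove that a divisor $M$ which is trivial on $\Lambda$ is numerically trivial. By Lemma \ref{fiber}(b) we can write
$$
M+mH\sim G_{+}+G',
$$
where $G_{+}$ and $G'$ are effective, every component of $G_{+}$ is remote, and no component of $G'$ is remote.

Let $R$ be a ray of $g$. If $R\subset\Lambda$, then $(M-G_{+})\cdot R=0$. If not, $E_{R}$ is remote by Claim \ref{remote}, so it is not a component of $G'$, and (F1) gives
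$$
(M-G_{+})\cdot R=G'\cdot R\geq 0.
$$
The same argument for $-M$ gives an effective sum $G_{-}$ of remote divisors such that $-M-G_{-}$ is nonnegative on every ray of $g$. Remote divisors are disjoint from $T$, so property $(*)$ of Lemma \ref{vertex} shows that $M\equiv 0$.
\end{proof}

This proves (B), and with it Theorem \ref{structure}.

\section{Proofs of the remaining statements}

\subsection{Proof of Theorem \ref{main}}

We use induction on $k$, the case $k=0$ being trivial. In case (1) of Theorem \ref{structure}, the subvariety $Z'$ has codimension at most $k-1$, so
$$
\delta(Z)\leq c(k-1)+k+1\leq c(k).
$$
In case (2), $F$ is a point or a Fano manifold of dimension at most $2k$, so
$$
\delta(Z)\leq \rho(F)+t\leq r(2k)+k\leq c(k).
$$

\subsection{Proof of Theorem \ref{two}}

If $X=S_{1}\times S_{2}\times X_{0}$ with $\rho(S_{1})=\rho(S_{2})=9$, and $C_{i}\subset S_{i}$ are curves, then $C_{1}\times C_{2}\times X_{0}$ has defect 16.

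Conversely, let $Z$ have codimension 2 and $\delta(Z)\geq 16$. Case (1) of Theorem \ref{structure} would give a subvariety of codimension at most 1 and defect at least 13, against Theorem \ref{cas1}. So we are in the situation of (B), and we keep the notation of Section \ref{proof}.

We have $\rho(F)\geq\dim N(F)\geq 14$, whereas $r(3)=10$ by \cite{MM}. Hence $\dim F=4$, and $F\simeq S_{1}\times S_{2}$ with $S_{1},S_{2}$ del Pezzo surfaces by Theorem \ref{cas2}. Equality holds throughout (\ref{dimF}), so $t=2$ and $g(W)=Y$. In particular $R_{1}$ and $R_{2}$ are horizontal, and $A\subset N(F)$. Thus $N_{1}(X)=N(Z)+N(F)$, that is,
\begin{equation}\label{delta}
\delta(Z)=\dim N(F)-\dim\bigl(N(Z)\cap N(F)\bigr).
\end{equation}

\begin{claim}\label{sixteen}
We have $\delta(Z)=16$ and $\rho(S_{1})=\rho(S_{2})=9$. The map $N_{1}(F)\to N(F)$ is an isomorphism, and $N(Z)\cap N(F)=\spn{C_{1},C_{2}}$ for some curves $C_{i}\subset S_{i}$.
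\end{claim}
\begin{proof}
Since $Z$ dominates $Y$, the intersection $Z\cap F$ contains a surface $\Sigma$. As $\rho(F)\leq 18$, formula (\ref{delta}) gives $\dim N(F)\geq 17$ and $\dim N(\Sigma)\leq 2$. So $\rho(S_{i})\geq 8$, and the kernel $K$ of $N_{1}(F)\to N(F)$ has dimension at most 1. If $\Sigma$ dominated a factor, we would have $\dim N(\Sigma)\geq 7$. Therefore $\Sigma=C_{1}\times C_{2}$ for curves $C_{i}\subset S_{i}$.

Suppose that $C_{1}$ and $C_{2}$ are numerically proportional in $X$. Then $K$ is spanned by $C_{1}-aC_{2}$ for a rational number $a>0$, and the image of $N^{1}(X)$ in $N^{1}(F)$ is $K^{\perp}$. The $(-1)$-curves generate the effective cone of $S_{1}$, so one of them, say $\sigma$, has $\sigma\cdot C_{1}>0$. Choose an ample $\Q$-divisor $L$ on $S_{2}$ with $aL\cdot C_{2}=\sigma\cdot C_{1}$. A large and divisible multiple of $\mathrm{pr}_{1}^{*}\sigma+\mathrm{pr}_{2}^{*}L$ is then the restriction of a divisor on $X$, and its base locus is $\sigma\times S_{2}$. By Lemma \ref{fiber}(c), the class of $\sigma\times S_{2}$ lies in $K^{\perp}$. This means $\sigma\cdot C_{1}=0$, a contradiction.

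Hence $\dim N(\Sigma)=2$, and all the assertions follow from (\ref{delta}).
\end{proof}

\begin{claim}\label{four}
We have $\delta(E_{1})\geq 4$.
\end{claim}
\begin{proof}
By Claim \ref{sixteen}, the restriction $N^{1}(X)\to N^{1}(F)$ is surjective. Let $\sigma\subset S_{1}$ be a $(-1)$-curve. By Lemma \ref{fiber}(c), there is a prime divisor $E_{\sigma}\subset X$ with $E_{\sigma}|_{F}=\sigma\times S_{2}$. It is negative on $\sigma$, hence on some ray $R$ of $g$, and so $E_{\sigma}=E_{R}$. The ray $R$ is horizontal, so it contains the class of a curve in $\sigma\times S_{2}$. This class is a positive multiple of $\sigma$ plus an effective class of $S_{2}$. By extremality, $\sigma$ spans $R$.

The rays $R_{1},R_{2}$ are horizontal, hence they are extremal rays of $\NE(F)$. So each is spanned by a $(-1)$-curve in one of the factors. Applying (\ref{tower}) to a point of $W\cap F$, we find a surface in $F$ whose curves have classes in $A$. As above, this surface is a product of two curves. Thus $R_{1}$ and $R_{2}$ belong to different factors. We may assume that $R_{1}$ is spanned by a $(-1)$-curve $e\subset S_{1}$. Then $E_{1}=E_{e}$, and by Claim \ref{sixteen}
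$$
\bigl(N(Z)+A\bigr)\cap N_{1}(S_{1})=\spn{C_{1},e}.
$$

There are 56 $(-1)$-curves $\sigma\subset S_{1}$ disjoint from $e$. At most one has its class in $\spn{C_{1},e}$, since this plane meets $e^{\perp}$ in a line. For each of the others we have $E_{\sigma}\cdot R_{1}=E_{\sigma}\cdot R_{2}=0$, so Claim \ref{max} gives $E_{\sigma}\cap T=\varnothing$. The 56 curves form 28 pairs with sum linearly equivalent to $-K_{S_{1}}+e$, and seven of the curves are pairwise disjoint. Avoiding the possible exception, choose such a pair $\sigma,\sigma'$ and four pairwise disjoint curves $\sigma_{1},\dots,\sigma_{4}$. Put
$$
M_{i}:=E_{\sigma}+E_{\sigma'}+E_{\sigma_{i}}\qquad (1\leq i\leq 4).
$$
Each $M_{i}$ is trivial on $N(W)$. Its restriction to $F$ is the pull-back of the nef class $-K_{S_{1}}+e+\sigma_{i}$, and these four classes are linearly independent.

If $M_{i}$ were negative on a ray of $g$, that ray would be horizontal by (F1), which is impossible since $M_{i}|_{F}$ is nef. So for large $m$ the divisor $M_{i}+mH$ is nef, and it defines a contraction $g':X\to Y'$ through which $g$ factors. The class of $M_{i}$ is pulled back from $Y'$. Moreover $g'$ sends $E_{1}\cap F=e\times S_{2}$ to a point, so $\dim g'(E_{1})=\dim Y=\dim g'(W)$. Since $W\subset E_{1}$, we get $g'(E_{1})=g'(W)$. As $M_{i}$ is trivial on $N(W)$, it is therefore trivial on $N(E_{1})$.
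\end{proof}

We finish by induction on $n$. By Claim \ref{four} and Theorem \ref{cas1}, we have $X\simeq S\times X'$ with $S$ a del Pezzo surface. The Fano manifold $X'$ has no small contraction. Let $Z'$ be the image of $Z$ in $X'$.
\begin{itemize}
\item If $Z'=X'$, then $\delta(Z)\leq\rho(S)\leq 9$, which is excluded.
\item If $Z'$ is a divisor, then $Z$ contains a curve in a fiber of $X\to X'$, so $16\leq\delta(Z')+\rho(S)-1$. By Theorem \ref{cas1}, we get $\rho(S)=9$, $\delta(Z')=8$, and $X'\simeq S'\times X_{0}$ with $S'$ a del Pezzo surface of Picard number 9.
\item If $Z'$ has codimension 2, then $Z=S\times Z'$ and $\delta(Z')=16$. By induction, $X'$ has two del Pezzo surfaces of degree 1 as direct factors.
\end{itemize}
This completes the proof of Theorem \ref{two}.

\subsection{Proof of Corollary \ref{cor}}

For (1), apply Theorem \ref{main} to an $(n-k)$-dimensional component $Z$ of the fiber, for which $\dim N(Z)\leq 1$.

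For (2), let $B\subset Y$ be a subvariety. Some component $Z$ of $f^{-1}(B)$ has codimension at most that of $B$. Since $f_{*}:N_{1}(X)\to N_{1}(Y)$ is surjective,
\begin{equation}\label{target}
\rho(Y)\leq\delta(Z)+\dim N(B).
\end{equation}
Taking a curve for $B$, we get $\rho(Y)\leq c(m-1)+1$.

Now let $m=4$, and choose a ray $R$ not contracted by $f$. Then $f$ is finite on the fibers of $\varphi_{R}$. If $f(E_{R})$ is a curve, then $E_{R}$ is a divisor and $\rho(Y)\leq\delta(E_{R})+1\leq 9$.

Otherwise there is a subvariety $U\subset E_{R}$ with $\dim\varphi_{R}(U)\leq 1$ and $\dim f(U)\geq 2$. Indeed, if $d_{R}\geq 2$, take a component of a fiber. If $d_{R}=1$, take the closure of the union of the general fibers $C_{R}$ over a curve through two general points of $\varphi_{R}(E_{R})$. Then $B:=f(U)$ has codimension at most 2, and $\dim N(B)\leq 2$. By (\ref{target}) and Theorems \ref{two} and \ref{cas1}, we obtain $\rho(Y)\leq 18$. Equality holds for the projection $S\times S\times\PP^{n-4}\to S\times S$, where $S$ is a del Pezzo surface of degree 1.

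\end{document}
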